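\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Harmonic interpolation of norms]{Sharp Regularity for Harmonic Interpolation of Norms in Several Complex Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the interior regularity of the Coifman--Semmes--S\l odkowski interpolation of norms, which is the Finsler version of the Dirichlet problem for Hermitian-Yang-Mills metrics. Smooth, strongly convex boundary norms have an invariant angle $\theta<\pi/2$. We prove that the solution is classical, and of class $C^s$ for every $s<\pi/\theta$. On every smoothly bounded domain in $\C^n$ with $n\ge2$ this exponent cannot be raised. In particular, smooth boundary norms need not have a smooth interpolation.
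\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^n$ be a bounded domain with smooth boundary. A \emph{family of norms} over a set $S$ is a function $G(z,v)$ on $S\times\C^r$ such that each $G(z,\cdot)$ is the square of a complex norm. A family over $D$ is \emph{subharmonic} if it is upper semicontinuous and $G(z,\sigma(z))$ is subharmonic for every local holomorphic map $\sigma$ to $\C^r$. The \emph{harmonic interpolation} of a continuous family $f$ over $\pa D$ is
\begin{equation}\label{env}
F=\sup\{G:\ G\text{ is a subharmonic family and }\limsup G\le f\text{ on }\pa D\times\C^r\}.
\end{equation}
This construction is due to Coifman--Semmes \cite{CS} and S\l odkowski \cite{Sl1,Sl2}, and it extends the complex interpolation method of \cite{CCRSW} to several variables. The associated equation is
\begin{equation}\label{pde}
\sum_{j=1}^n\bigl(F_{j\bar j}-F_{j\bar b}F^{\bar ba}F_{a\bar j}\bigr)=0.
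\end{equation}
Here $j$ denotes a derivative in $z$, the indices $a,b$ denote derivatives in $v$ and are summed, and $(F^{\bar ba})$ is the inverse of $(F_{a\bar b})$. The equation says that Kobayashi's curvature \cite{Ko} of the Finsler metric $F$ has zero trace.

For a Hermitian metric $h$, equation \eqref{pde} is the Hermitian-Yang-Mills equation $\Lambda_\omega R^h=0$. In that case smooth boundary data give a smooth solution, by Coifman--Semmes \cite{CS} and Donaldson \cite{Do}. For general norms the equation is degenerate elliptic. Over a disc, the solution is swept out by holomorphic graphs, which can be studied in the manner of Lempert's extremal discs; see \cite{Le,Sl4,BCKR}. For $n\ge2$ there is no such foliation, even in the Hermitian case. The best regularity theorem that we know there is S\l odkowski's \cite{Sl3}: under a mild assumption on $f$, the function $F$ lies in an anisotropic Sobolev class and is characterized by a second order equation.

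This leaves two questions for smooth, strongly convex data. Is $F$ a classical solution? Is it smooth? To our knowledge neither has been answered for $n\ge2$. We show that the answers are yes and no, and we find the exact threshold.

Call $f$ a \emph{regular datum} if it is smooth on $\pa D\times(\C^r\setminus0)$ and its real Hessian in $v$ is positive definite there. Its \emph{angle} $\theta(f)\in[0,\pi/2)$ is defined by
\begin{equation}\label{angle}
\sin\theta(f)=\sup\frac{|f_{ab}\,\xi^a\xi^b|}{f_{a\bar b}\,\xi^a\bar\xi^b},
\end{equation}
where the supremum is over all points of $\pa D\times(\C^r\setminus 0)$ and all $\xi\ne0$. The angle is unchanged by linear changes of frame, and it vanishes exactly for Hermitian data. We write $C^s$ for the local H\"older class of order $s$, and set $\pi/0=\infty$.

\begin{theorem}\label{main}
Let $f$ be a regular datum with angle $\theta$. Then $F$ is continuous on $\overline D\times\C^r$, equals $f$ over $\pa D$, and
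\[
F\in C^s\bigl(D\times(\C^r\setminus0)\bigr)\qquad\text{for every } s<\pi/\theta .
\]
In particular $F\in C^{2,\alpha}$ for some $\alpha>0$. Each $F(z,\cdot)$ is a strongly convex squared norm of angle at most $\theta$. Moreover, $F$ is the unique classical solution of \eqref{pde} among continuous families of strongly convex norms with boundary values $f$.
\end{theorem}

Our second result shows that the exponent is optimal on every domain of dimension at least two, including the ball.

\begin{theorem}\label{sharp}
Let $n\ge2$, $r\ge2$, $0<\theta<\pi/2$ and $s>\pi/\theta$. On every bounded domain $D\subset\C^n$ with smooth boundary there is a regular datum of angle at most $\theta$ such that, for every $z\in D$, the function $F(z,\cdot)$ fails to be $C^s$ on $\C^r\setminus0$.
\end{theorem}

\begin{rmk}
Thus an arbitrarily small angle can destroy smoothness, and no exponent $\alpha>0$ works for all regular data. We do not decide the endpoint $s=\pi/\theta$. Up to $\pa D$, we prove only H\"older continuity in $z$.
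\end{rmk}

\begin{rmk}
The function $\log(F/|v|^2)$ on $D\times\mathbb P^{r-1}$ solves the Wess--Zumino--Witten equation studied by Wu \cite{Wu}, who showed that his Perron envelope satisfies this equation provided it is $C^2$. Theorem \ref{main} produces $C^2$ solutions with positive fiberwise K\"ahler forms for all potentials on $\mathbb P^{r-1}$ that come from regular data.
\end{rmk}

\begin{rmk}
For a one-dimensional base, closely related questions arise for geodesics of K\"ahler potentials. Chen--Feldman--Hu \cite{CFH} obtained $C^4$ geodesics for small data. On complex affine manifolds, Hu \cite{Hu2} proved a maximum principle for the quantity in \eqref{angle}. Lempert--Vivas \cite{LV} and Hu \cite{Hu1} found obstructions to regularity by examining jets along a leaf fixed by a symmetry. We also work along a fixed leaf in Section \ref{s4}. Our obstruction, however, is absent over a disc; see Remark \ref{disc}.
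\end{rmk}

We replace the missing foliation by holomorphic martingales in the sense of Varopoulos \cite{Va}. Control formulas of this type go back to Gaveau's work on the complex Monge--Amp\`ere equation \cite{Ga}. The main point is that the pairing of a linearized extremal with its dual is a \emph{scalar} holomorphic martingale with values in a sector of half-angle $\theta$. It therefore has moments of all orders below $\pi/(2\theta)$. The duality theorem itself is due to \cite{CS,Sl2}, and its use for regularity appears in \cite{Sl3}. We prove the version that we need.

Section \ref{s2} introduces a convex functional on martingales and its dual. Section \ref{s3} derives the estimates and proves Theorem \ref{main}. Section \ref{s4} proves Theorem \ref{sharp}. Two facts about H\"older spaces are recorded in the Appendix.

\section{The martingale functional and its dual}\label{s2}

\subsection{Notation}
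We write $\la v,w\ra=\sum v^aw_a$ for the complex \emph{bilinear} pairing, and $\pa f=(f_a)$ for the gradient in $v$. The symbol $\Delta$ is the Euclidean Laplacian in $z$, and $M_\rho u(z)$ is the mean of $u$ over the sphere of radius $\rho$ about $z$. Let $S_\theta\subset\C$ be the closed sector $|\arg|\le\theta$.

Fix a regular datum $f$ of angle $\theta$. At $v\neq 0$, the differential of $\pa f$ is the real linear map $(A\xi)_a=f_{ab}\xi^b+f_{a\bar b}\bar\xi^b$. By homogeneity and \eqref{angle}, there are constants $0<\lambda\le1\le\Lambda$ with
\begin{equation}\label{A}
\Re\la\xi,A\xi\ra\ge\lambda|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|,\qquad \la\xi,A\xi\ra\in S_\theta .
\end{equation}
Consequently, for all $v$ and $\xi$,
\begin{equation}\label{conv}
\lambda|\xi|^2\le f(\zeta,v+\xi)-f(\zeta,v)-2\Re\la\xi,\pa f(\zeta,v)\ra\le\Lambda|\xi|^2 .
\end{equation}
The dual of a family $G$ is $G^*(z,w)=\sup_v\bigl(2\Re\la v,w\ra-G(z,v)\bigr)$, the square of the dual norm. By the inverse function theorem, $f^*$ is again a regular datum.

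Let $B=(B^1,\dots,B^n)$ be standard Brownian motion in $\C^n$, started at $0$, with its usual filtration $(\mathcal F_t)$. Write $L^q=L^q(\mathcal F_\infty;\C^r)$ and
\[
\cH=\Bigl\{\sum_j\int_0^\infty a_j\,dB^j:\ a_j\text{ predictable},\ \E\int_0^\infty|a_j|^2dt<\infty\Bigr\},\qquad \cA=\C^r\oplus\cH .
\]
The martingale representation theorem gives the orthogonal decomposition $L^2=\C^r\oplus\cH\oplus\overline\cH$. By the Burkholder--Davis--Gundy inequalities, the projections are bounded on $L^q$ for $2\le q<\infty$; see \cite{RY} for these facts. The decomposition also shows that
\begin{equation}\label{ann}
W\in\cA\iff \E\la J,W\ra=0\ \text{ for all }J\in\cH .
\end{equation}

\begin{lemma}\label{prod}
Let $V,W\in\cA$, $\Phi=\la V,W\ra$ and $\Phi_0=\la\E V,\E W\ra$. Then $\E\Phi=\Phi_0$, and if $\Phi$ is real then $\Phi=\Phi_0$ almost surely. If $V,W\in L^q$ with $q\ge2$, and $U$ is a continuous superharmonic function on $\C$ with $|U(x)|\le|x|^{q/2}$, then $\E\,U(\Phi)\le U(\Phi_0)$.
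\end{lemma}

\begin{proof}
Let $V_t,W_t$ be the associated martingales. Since $dB^j\,dB^k=0$, the process $\Phi_t=\la V_t,W_t\ra$ has the form $\Phi_0+\sum_j\int_0^t c_j\,dB^j$. By Doob's inequality $\sup_t|\Phi_t|$ is integrable, so $\Phi_t=\E(\Phi\,|\,\mathcal F_t)$. The real and imaginary parts of $\Phi_t$ have equal quadratic variations. Hence $\Phi_t$ is constant if $\Phi$ is real. For the last claim, apply It\^o's formula to mollifications of $U$, and pass to the limit using $\E\sup_t|\Phi_t|^{q/2}<\infty$.
\end{proof}

\subsection{The functional and its minimizers}
For $z\in\overline D$, let $\tau_z$ be the first time at which $z+B_t\notin D$, and put $X_z=z+B_{\tau_z}$. We now \emph{define}
\begin{equation}\label{F}
F(z,v)=\min_{V\in v+\cH}\E f(X_z,V).
\end{equation}
In Section \ref{uniq} we check that this agrees with \eqref{env}. By \eqref{conv}, the functional is continuous, coercive and uniformly convex on $L^2$, so it has a unique minimizer. Clearly $F$ is a family of norms. By Jensen's inequality, $F=f$ over $\pa D$.

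\begin{lemma}\label{min}
Let $V$ be the minimizer for $(z,v)$, and let $W=\pa f(X_z,V)$.
\begin{enumerate}
\item $W\in\cA$ and $\pa F(z,v)=\E W$, and \eqref{conv} holds for $F(z,\cdot)$.
\item $f(X_z,V)=F(z,v)$ almost surely. Hence $C^{-1}|v|\le|V|\le C|v|$.
\item $\la v-v',\pa F(z,v)-\pa F(z,v')\ra\in S_\theta$ for all $v,v'$.
\item $F^*$ is given by \eqref{F} with $f^*$ in place of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Euler--Lagrange equation and \eqref{ann} give $W\in\cA$. Put $w=\E W$. For $V'\in v+\xi+\cH$ we have $\E\la V'-V,W\ra=\la\xi,w\ra$ and $\E|V'-V|^2\ge|\xi|^2$. So \eqref{conv} gives
\[
F(z,v+\xi)\ge F(z,v)+2\Re\la\xi,w\ra+\lambda|\xi|^2.
\]
The competitor $V+\xi$ gives the corresponding upper bound. This proves (1).

By Euler's identity $\la V,W\ra=f(X_z,V)$, which is real. So (2) follows from Lemma \ref{prod}.

Let $V',W'$ correspond to $v'$. The pairing in (3) equals $\E\la V-V',W-W'\ra$. The integrand lies in the convex cone $S_\theta$, as one sees by integrating \eqref{A} along a segment.

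For (4), let $\widehat F$ be the value of \eqref{F} for $f^*$. If $V'\in v+\cH$ and $W'\in w+\cH$, with $v,w$ arbitrary, then
\[
\E f(X_z,V')+\E f^*(X_z,W')\ge2\Re\E\la V',W'\ra=2\Re\la v,w\ra.
\]
Thus $\widehat F\ge F^*$. The pair $(V,W)$ gives equality when $w=\pa F(z,v)$, and every $w$ has this form by (1).
\end{proof}

Part (1) also bounds the defect in Young's inequality:
\begin{equation}\label{young}
0\le F(z,v)+F^*(z,w)-2\Re\la v,w\ra\le\lambda^{-1}|w-\pa F(z,v)|^2 .
\end{equation}

\begin{lemma}\label{sub}
For $z,z'\in\overline D$ we have $|F(z,v)-F(z',v)|\le C|z-z'|^{1/2}|v|^2$. The families $F$ and $F^*$ are subharmonic.
\end{lemma}

\begin{proof}
The function $\E\tau_z$ solves $\Delta u=-2$ with zero boundary values, so $\E\tau_z\le C\operatorname{dist}(z,\pa D)$. At time $\tau_z\wedge\tau_{z'}$, both paths are within $|z-z'|$ of $\pa D$. The strong Markov property gives
\[
\E|B_{\tau_z}-B_{\tau_{z'}}|^2=2n\,\E|\tau_z-\tau_{z'}|\le C|z-z'|.
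\]
The minimizer $V$ for $(z,v)$ is bounded by $C|v|$, and $f$ is Lipschitz. Therefore
\begin{equation}\label{move}
\E f(X_{z'},V)\le F(z,v)+C|z-z'|^{1/2}|v|^2 ,
\end{equation}
which proves the first claim.

Let $\sigma$ be holomorphic near a closed ball in $D$ with center $z$ and radius $\rho$. Let $\tau$ be the first time at which $|B_t|=\rho$. Partition the sphere $|h|=\rho$ into finitely many Borel sets $E_i$ of diameter at most $\eps$, and pick $h_i\in E_i$. Let $V^i$ be the minimizer for $(z+h_i,\sigma(z+h_i))$, built from the Brownian motion $B_{\tau+t}-B_\tau$. Then
\[
V=\sigma(z+B_\tau)+\sum_i\mathbf 1_{E_i}(B_\tau)\bigl(V^i-\sigma(z+h_i)\bigr)
\]
belongs to $\sigma(z)+\cH$. Conditioning on $\mathcal F_\tau$ and using \eqref{move}, we obtain
\[
F(z,\sigma(z))\le\E f(X_z,V)\le M_\rho\bigl[F(\cdot,\sigma(\cdot))\bigr](z)+C\eps^{1/2}.
\]
Now let $\eps\to0$. By Lemma \ref{min}(4), the same argument applies to $F^*$.
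\end{proof}

\section{Regularity of the solution}\label{s3}

Throughout this section, $s$ is a non-integer with $2<s<\pi/\theta$.

\subsection{The $L^q$ estimate}

\begin{theorem}\label{Lq}
Let $A$ be a random real linear map of $\C^r$ satisfying \eqref{A}, and let $2\le q<\pi/\theta$. For each $g\in L^q$ there is a unique $J\in\cH\cap L^q$ with $AJ+g\in\cA$. Moreover, $\|J\|_q\le C\|g\|_q$ with $C=C(q,\theta,\lambda,\Lambda)$.
\end{theorem}

\begin{proof}
We first prove the estimate, assuming that $J$ exists. We use a variant of the test function of Pichorides \cite{Pi}:
\[
U(x)=|x|^{q/2}\cos\bigl(\min\{\tfrac q2|\arg x|,\pi\}\bigr),\qquad|\arg x|\le\pi .
\]
This function is $C^1$. It is harmonic where $|\arg x|<2\pi/q$ and equals $-|x|^{q/2}$ elsewhere, so it is superharmonic.

Put $\Phi=\la J,AJ+g\ra$, and fix $\theta'$ with $\theta<\theta'<\pi/q$. By \eqref{A}, there is $\eps>0$ such that $|g|\le\eps|J|$ implies $\Phi\in S_{\theta'}$ and $|\Phi|\ge\lambda|J|^2/2$. In that case $U(\Phi)\ge c|J|^q$. If $|g|>\eps|J|$, then both $|U(\Phi)|$ and $|J|^q$ are at most $C|g|^q$. So in all cases
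\[
U(\Phi)\ge c|J|^q-C|g|^q .
\]
Since $\E J=0$, Lemma \ref{prod} gives $\E\,U(\Phi)\le U(0)=0$. This proves the estimate, and with it uniqueness.

For existence, let $\Pi$ be the projection onto $\overline\cH$. For $0\le\kappa\le1$, the map $A_\kappa\xi=(1-\kappa)\bar\xi+\kappa A\xi$ also satisfies \eqref{A}. Consider the bounded real linear operators
\[
T_\kappa=\Pi A_\kappa:\ \cH\cap L^q\longrightarrow\overline\cH\cap L^q .
\]
The estimate with $g=-T_\kappa J$ gives $\|J\|_q\le C\|T_\kappa J\|_q$. The operator $T_0$ is complex conjugation, which is bijective. By the method of continuity $T_1$ is bijective, and we take $J=-T_1^{-1}\Pi g$.
\end{proof}

\subsection{The estimates along the fibers}

\begin{theorem}\label{fiber}
The functions $F(z,\cdot)$ are bounded in $C^s$ on compact subsets of $\C^r\setminus0$, uniformly in $z\in\overline D$.
\end{theorem}

\begin{proof}
Fix $z$ and $v$ with $1/2\le|v|\le2$. All constants below are independent of this choice. Let $V_0$ be the minimizer, and abbreviate $f(X_z,\cdot)$ to $f$. Put $W_0=\pa f(V_0)$, and let $A$ be the differential of $\pa f$ at $V_0$. By Lemma \ref{min}(2), each derivative of $f$ is bounded on a ball of fixed radius about $V_0$.

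Let $m\ge1$ be the integer with $m<s/2<m+1$. For $1\le k\le m$, we construct homogeneous polynomials $V_k(\xi)$ and $W_k(\xi)$ of degree $k$ in $(\Re\xi,\Im\xi)$, with coefficients bounded in $L^{s/k}$. Here $W_k$ is the part of degree $k$ in the formal expansion of $\pa f(V_0+V_1+V_2+\cdots)$, and we require
\[
V_1\in\xi+\cH,\qquad V_k\in\cH\quad(k\ge2),\qquad W_k\in\cA .
\]
For $k=1$, apply Theorem \ref{Lq} with $q=s$ and $g=A\xi$, and put $V_1=\xi+J$. For $k\ge2$ we have $W_k=AV_k+g_k$, where $g_k$ is a sum of bounded multilinear expressions in $V_{k_1},\dots,V_{k_l}$ with $l\ge2$ and $k_1+\dots+k_l=k$. By H\"older's inequality, the coefficients of $g_k$ are bounded in $L^{s/k}$. Since $2<s/k<\pi/\theta$, Theorem \ref{Lq} provides $V_k$, one coefficient at a time.

Let $[V_k]$ be the largest modulus of a coefficient of $V_k$, and put
\[
R=1+\sum_{k=1}^m[V_k]^{1/k},\qquad T=R|\xi|,\qquad \wt V=\sum_{k=0}^mV_k,\qquad \wt W=\sum_{k=0}^mW_k .
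\]
Then $\E R^s\le C$ and $|V_k|+|W_k|\le CT^k$. For $0\le l<s$, let $P_l(\xi)$ be the part of degree $l$ in the formal expansion of $f(\wt V)$. Its coefficients are bounded by $CR^l$. We claim that, pointwise,
\begin{equation}\label{res}
|\pa f(\wt V)-\wt W|\le CT^{s/2},\qquad\Bigl|f(\wt V)-\sum_{l<s}P_l\Bigr|\le CT^s .
\end{equation}
Where $T$ is below a small fixed constant, Taylor's theorem bounds the two left sides by $CT^{m+1}$ and $CT^{\lfloor s\rfloor+1}$. Elsewhere, the linear growth of $\pa f$ and the quadratic growth of $f$ bound them by $CT^m$ and $C(T^{2m}+T^{\lfloor s\rfloor})$. Both cases give \eqref{res}.

Let $V'$ be the minimizer for $(z,v+\xi)$. Then $V'-\wt V\in\cH$ and $\wt W\in\cA$. By \eqref{conv} and \eqref{ann},
\begin{align*}
\E f(\wt V)\ge F(z,v+\xi)&\ge\E f(\wt V)+2\Re\E\la V'-\wt V,\pa f(\wt V)-\wt W\ra+\lambda\E|V'-\wt V|^2\\
&\ge\E f(\wt V)-\lambda^{-1}\E|\pa f(\wt V)-\wt W|^2 .
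\end{align*}
Together with \eqref{res} and $\E T^s\le C|\xi|^s$, this yields
\[
\Bigl|F(z,v+\xi)-\sum_{l<s}\E P_l(\xi)\Bigr|\le C|\xi|^s .
\]
A bounded function with such uniform polynomial approximations at every point is locally bounded in $C^s$, by Campanato's converse to Taylor's theorem \cite{Ca}. Homogeneity extends the bound to all compact subsets of $\C^r\setminus0$.
\end{proof}

By Lemma \ref{min}(1), each $F(z,\cdot)$ is strongly convex. Differentiating Lemma \ref{min}(3) gives $F_{ab}\xi^a\xi^b+F_{a\bar b}\xi^a\bar\xi^b\in S_\theta$ for all $\xi$. Multiplying $\xi$ by phases, we see that $F(z,\cdot)$ has angle at most $\theta$.

\subsection{The estimates along the base}
We work locally on $D\times(\C^r\setminus0)$. We write $u\in C_z^{\nu-}$ if $u$ is continuous and, for every $\nu'<\nu$, is of class $C^{\nu'}$ in $z$ with locally uniform bounds in $v$. The class $C_v^{\nu-}$ is defined in the same way.

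\begin{theorem}\label{base}
The function $F$ is a classical solution of \eqref{pde}, and it is jointly of class $C^{s'}$ for every $s'<s$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma^*$ be affine holomorphic maps with $\sigma(z)=v$ and $\sigma^*(z)=\pa F(z,v)$. The defect in \eqref{young}, evaluated along $(\sigma,\sigma^*)$, vanishes at $z$. Also $\Re\la\sigma,\sigma^*\ra$ is harmonic, and $F^*(\cdot,\sigma^*)$ is subharmonic. Averaging \eqref{young} over a sphere therefore gives
\begin{equation}\label{mean}
0\le M_\rho[F(\cdot,\sigma)](z)-F(z,v)\le\lambda^{-1}M_\rho\bigl[|\sigma^*-\pa F(\cdot,\sigma)|^2\bigr](z).
\end{equation}

\smallskip\noindent\emph{Step 1: $F\in C_z^{2-}$.}
Suppose that $F\in C_z^{\nu-}$. By Lemma \ref{sub}, this holds for $\nu=1/2$. Theorem \ref{fiber} and Lemma \ref{aniso} show that $\pa F$ is H\"older continuous in $z$ with any exponent $\gamma<\min\{1,\nu(1-1/s)\}$. Taking $\sigma$ and $\sigma^*$ constant in \eqref{mean}, we get
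\[
0\le M_\rho[F(\cdot,v)](z)-F(z,v)\le C\rho^{2\gamma}
\]
locally uniformly. By Lemma \ref{means}, we may replace $\nu$ by $\min\{2,\,2\nu(1-1/s)\}$. Since $s>2$, we have $2(1-1/s)>1$, and so we reach $\nu=2$ after finitely many repetitions.

\smallskip\noindent\emph{Step 2: the equation.}
Since $1/2+1/s<1$, Lemma \ref{aniso} now shows that $\pa F$ is jointly $C^1$, with H\"older continuous derivatives. Fix $(z,v)$ and define $c_j\in\C^r$ by
\begin{equation}\label{cj}
F_{a\bar j}+F_{a\bar b}\,\bar c_j^{\,b}=0 .
\end{equation}
Put $\sigma(z+h)=v+\sum_jc_jh^j$. By \eqref{cj}, the first order Taylor polynomial $\sigma^*$ of $\pa F(\cdot,\sigma)$ at $z$ is holomorphic. With this choice, the right side of \eqref{mean} is $o(\rho^2)$.

On the other hand, with $\xi=\sum_jc_jh^j$,
\begin{align*}
F(z+h,v+\xi)={}&F(z+h,v)+2\Re\la\xi,\pa F(z+h,v)\ra\\
&+F_{a\bar b}\xi^a\bar\xi^b+\Re(F_{ab}\xi^a\xi^b)+o(|h|^2).
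\end{align*}
On $|h|=\rho$, the means of $h^j\bar h^k$ and $h^jh^k$ are $\delta_{jk}\rho^2/n$ and $0$. Expanding $\pa F(z+h,v)$ to first order, averaging, and using \eqref{cj}, we find
\[
M_\rho[F(\cdot,v)](z)-F(z,v)=\frac{\rho^2}{n}\,\Gamma(z,v)+o(\rho^2),\qquad\Gamma=\sum_jF_{j\bar b}F^{\bar ba}F_{a\bar j}.
\]
As $\Gamma$ is H\"older continuous, the equation $\Delta u=4\Gamma(\cdot,v)$ has local $C^2$ solutions. For such a solution, the spherical means of $F(\cdot,v)-u$ differ from its values by $o(\rho^2)$ at every point. By Blaschke's mean value criterion, $F(\cdot,v)-u$ is harmonic. Hence $\Delta F=4\Gamma$, which is \eqref{pde}.

\smallskip\noindent\emph{Step 3: the full exponent.}
Suppose that $F\in C_z^{\nu-}$ with $2\le\nu<s$. By Lemma \ref{aniso},
\[
F_{a\bar j}\in C_z^{(\nu-1-\nu/s)-},\qquad F_{a\bar b}\in C_z^{(\nu-2\nu/s)-}.
\]
The first exponent is the smaller one, and $(F_{a\bar b})$ is uniformly positive. So $\Gamma\in C_z^{(\nu-1-\nu/s)-}$. The Schauder estimates for $\Delta F=4\Gamma$ let us replace $\nu$ by $\nu+1-\nu/s$. The iterates of this map increase to $s$. Thus $F\in C_z^{s-}\cap C_v^{s-}$, and Lemma \ref{aniso} gives the joint regularity.
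\end{proof}

\subsection{The comparison principle and uniqueness}\label{uniq}
Consider real functions on an open subset of $D\times\C^k$. A \emph{subsolution} is an upper semicontinuous function that is subharmonic along every local holomorphic graph over $D$. A \emph{supersolution} is a $C^2$ function $H$ with the following property: through each point passes a holomorphic graph along which $\Delta H\le0$ at that point.

\begin{lemma}\label{comp}
If $G$ is a subsolution, $H$ is a supersolution and $\eps>0$, then $G-H+\eps|z|^2$ has no local maximum.
\end{lemma}

\begin{proof}
At a local maximum, restrict to the graph provided by $H$. Then a subharmonic function is touched from above by a $C^2$ function with negative Laplacian. This contradicts the sub-mean value inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is a subharmonic family of norms, then $\log G$ is a subsolution on $v\ne0$. Indeed, $|e^{\ell}|^2G(z,\sigma)=G(z,e^\ell\sigma)$ is subharmonic for every complex linear $\ell$, and this is the classical criterion for $\log G(z,\sigma)$ to be subharmonic.

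Now let $G$ be a $C^2$ family with $(G_{a\bar b})>0$. Completing the square shows that the left side of \eqref{pde} is the minimum of $\frac14\Delta[G(z,\sigma(z))]$ over holomorphic graphs through the given point. So a classical solution $G$ is subharmonic. Since $\Delta\log G\le\Delta G/G$, its logarithm is also a supersolution.

By Theorem \ref{base}, this applies to the function $F$ of \eqref{F}. Let $G$ be a competitor in \eqref{env}, extended by $f$ over $\pa D$. The function $\log G-\log F+\eps|z|^2$ descends to $\overline D\times\mathbb P^{r-1}$ and attains its maximum. By Lemma \ref{comp}, it does so over $\pa D$. Letting $\eps\to0$ gives $G\le F$. By Lemma \ref{sub}, $F$ is itself a competitor, so \eqref{env} and \eqref{F} agree. The same comparison, applied in both directions, gives uniqueness among classical solutions. Finally, let $s\uparrow\pi/\theta$ in Theorem \ref{base}.
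\end{proof}

\section{The sharpness of the exponent}\label{s4}

In this section $n\ge2$ and $z^j=x_j+it_j$.

\subsection{A principal eigenvalue}
Let $y$ be a real harmonic function near $\overline D$. Its Hamiltonian vector field
\[
Y=\sum_j\bigl(y_{t_j}\pa_{x_j}-y_{x_j}\pa_{t_j}\bigr)
\]
satisfies $\operatorname{div}Y=0$, $|Y|=|\nabla y|$ and $Y\cdot\nabla y=0$. For real $p$, put
\[
L_p\varphi=\Delta\varphi+p\,Y\cdot\nabla\varphi+\tfrac{p^2}4|Y|^2\varphi .
\]
Let $\mu(p)$ be the principal Dirichlet eigenvalue: $L_p\varphi=\mu(p)\varphi$ for some $\varphi>0$ that vanishes on $\pa D$. We use the following standard facts; see \cite{BNV}. First,
\begin{equation}\label{mu}
\mu(p)=\inf_{g\in C^2(D)}\ \sup_D\bigl(\Delta g+|\nabla g+\tfrac p2Y|^2\bigr).
\end{equation}
Second, if $\mu(p)<0$, then $L_p\varphi=0$ has a solution that is smooth and positive on $\overline D$. Third, an operator and its adjoint have the same principal eigenvalue.

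The expression in \eqref{mu} is jointly convex in $(g,p)$, so $\mu$ is convex. The adjoint of $L_p$ is $L_{-p}$, so $\mu$ is even. Also $\mu(0)<0$.

\begin{lemma}\label{eig}
Let $0<\theta_0<\pi/2$ and $p>\pi/\theta_0$. There is a harmonic function $y$ near $\overline D$ with $|y|\le\theta_0$ and $\mu(p)>0$.
\end{lemma}

\begin{proof}
Translate $D$ so that $x_1$ attains its minimum over $\overline D$ at the origin. Then $D$ lies in the half-space $\mathbb H=\{x_1>0\}$, and each compact subset of $\mathbb H$ lies in $kD$ for large $k$. Put
\[
y_*=\frac{2\theta_0}\pi\arctan\frac{x_2}{x_1},\qquad y_k=\frac{2\theta_0}\pi\arctan\frac{x_2}{x_1+k^{-2}} .
\]
Suppose that $\mu(p)\le0$ for every $y_k$. Rescale the logarithms of the principal eigenfunctions by the factor $k$ in $z$. We obtain functions $g_k$ on $kD$ with
\[
\Delta g_k+|\nabla g_k+\tfrac p2Y_k|^2\le0,
\]
where $Y_k$ converges locally uniformly on $\mathbb H$ to the Hamiltonian field $Y_*$ of $y_*$. Testing against $\chi^2$, with $\chi\in C^\infty_c(\mathbb H)$, gives
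\[
\int\chi^2|\nabla g_k|^2\le C\int\bigl(|\nabla\chi|^2+\chi^2|Y_k|^2\bigr).
\]
So a subsequence of $\nabla g_k$ converges weakly in $L^2_{\rm loc}(\mathbb H)$. Since $|Y_*|\le1/x_1$, the limit $Z$ has the following properties:
\begin{enumerate}
\item $Z$ is curl-free;
\item $\operatorname{div}Z+|Z+\frac p2Y_*|^2\le0$ in the sense of distributions;
\item for each $z\in\mathbb H$, the mean of $|Z|^2$ over the ball of radius $x_1/2$ about $z$ is at most $Cx_1^{-2}$.
\end{enumerate}
The fields with these properties form a convex, weakly compact set. This set is invariant under translations in the $2n-2$ coordinates other than $x_1,x_2$. By the Markov--Kakutani theorem, it contains a field $Z$ that depends only on $(x_1,x_2)$.

By (1), the components of this field in the other $2n-2$ directions are constant. By (3), with $x_1\to\infty$, they vanish. But $Y_*$ points in the $t_1,t_2$ directions, so $Z\cdot Y_*=0$. Thus (2) becomes
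\[
\operatorname{div}Z+|Z|^2+\Bigl(\frac{p\theta_0}\pi\Bigr)^2\frac1{x_1^2+x_2^2}\le0
\]
on the half-plane $x_1>0$. Testing against $\chi^2$ and completing the square, we get
\[
\Bigl(\frac{p\theta_0}\pi\Bigr)^2\int\frac{\chi^2}{x_1^2+x_2^2}\le\int|\nabla\chi|^2
\]
for all test functions $\chi$ on the half-plane. The map $\log(x_1+ix_2)$ turns this into a Poincar\'e inequality on a strip of width $\pi$, where the best constant is $1$. Hence $p\theta_0\le\pi$, a contradiction.
\end{proof}

\begin{rmk}\label{disc}
On a simply connected domain in $\C$, the field $Y$ is a gradient. Then \eqref{mu} gives $\mu(p)=\mu(0)<0$ for all $p$, and Lemma \ref{eig} fails.
\end{rmk}

Now fix $\theta$ and $s$ as in Theorem \ref{sharp}. Choose $\theta_0<\theta$ with $\pi/\theta_0<s$, and take $y$ from Lemma \ref{eig} for some $p\in(\pi/\theta_0,s)$. By convexity, $\mu$ has a unique positive zero $p_*<s$. It is negative on $(-p_*,p_*)$ and positive on $(p_*,\infty)$.

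For $0<p<\pi/\theta_0$, the function $\cos(py/2)$ is a positive solution of $L_p\varphi=0$. So $p_*\ge\pi/\theta_0>2$ by \eqref{mu}. Replacing $y$ by $\kappa y$ replaces $p_*$ by $p_*/\kappa$. Taking $\kappa\le1$ close to $1$, we may assume that $p_*$ is not an integer. Choose
\begin{equation}\label{exps}
2<p_0<p_*<p_1<s_1<s,\qquad[p_0,s_1]\cap\mathbb Z=\emptyset .
\end{equation}
There are smooth functions $\varphi_+,\varphi_-,\varphi$ on $\overline D$ such that
\begin{equation}\label{phis}
\begin{gathered}
\varphi_\pm>0\ \text{ and }\ L_{\pm p_0}\varphi_\pm=0\ \text{ on }\overline D,\\
\varphi>0\text{ in }D,\qquad\varphi=0\text{ on }\pa D,\qquad L_{p_1}\varphi>0\text{ on }\overline D .
\end{gathered}
\end{equation}
For $\varphi$, take $\varphi_1+\eps\varphi_1^2$, where $\varphi_1$ is the principal eigenfunction of $L_{p_1}$ and $\eps$ is small. This works because $L_{p_1}(\varphi_1^2)=2|\nabla\varphi_1|^2>0$ on $\pa D$, by Hopf's lemma.

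\subsection{The model solution and the barriers}
On $\overline D\times\C$, introduce real fiber coordinates $\alpha,\beta$ by
\[
u=\alpha e^{iy/2}+i\beta e^{-iy/2}.
\]
This is possible because $|y|<\pi/2$. Define
\begin{equation}\label{Q}
Q(z,u)=\frac{|u|^2-\sin y\,\Im(u^2)}{\cos y}=(\alpha^2+\beta^2)\cos y .
\end{equation}
Direct computation gives
\[
Q_u=\alpha e^{iy/2}-i\beta e^{-iy/2},\qquad Q_{u\bar u}=\sec y,\qquad Q_{uu}=i\tan y .
\]

\begin{lemma}\label{barrier}
On $D\times\{|u|<1\}$, the function
\[
H_+=Q+N\bigl(|\alpha|^{p_0}\varphi_++|\beta|^{p_0}\varphi_-\bigr)
\]
is a supersolution for every $N>0$. The function $H_-=Q+\eps|\alpha|^{p_1}\varphi$ is a subsolution for all small $\eps>0$.
\end{lemma}

\begin{proof}
Both functions are $C^2$, since $p_0,p_1>2$. Fix a point $(z_0,u_0)$ with coordinates $\alpha_0,\beta_0$. Let $\ell$ be the complex affine function with $\ell(z_0)=iy(z_0)$ and $\nabla\Im\ell=\nabla y(z_0)$. By the Cauchy--Riemann equations, $\nabla\Re\ell=Y(z_0)$. Consider the holomorphic graph
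\[
\sigma=\alpha_0e^{\ell/2}+i\beta_0e^{-\ell/2}.
\]
The functions $y$ and $\Im\ell$ have the same value, gradient and Laplacian at $z_0$. So we may replace $y$ by $\Im\ell$ when computing gradients and Laplacians along $\sigma$ at $z_0$. After this replacement, along $\sigma$,
\begin{gather*}
\alpha=\alpha_0e^{\Re\ell/2},\qquad\beta=\beta_0e^{-\Re\ell/2},\\
Q=\Re\bigl(\alpha_0^2e^\ell+\beta_0^2e^{-\ell}\bigr),\qquad Q_u=\alpha_0e^{\ell/2}-i\beta_0e^{-\ell/2}.
\end{gather*}
Therefore, along $\sigma$ at $z_0$, for any $p>2$ and any smooth $\psi(z)$,
\begin{equation}\label{along}
\begin{gathered}
\Delta Q=0,\qquad\bar\pa Q_u=0,\\
\Delta(|\alpha|^p\psi)=|\alpha_0|^pL_p\psi,\qquad\Delta(|\beta|^p\psi)=|\beta_0|^pL_{-p}\psi .
\end{gathered}
\end{equation}
By \eqref{phis}, $\Delta H_+=0$ along $\sigma$ at $z_0$. This proves the first claim.

Let $\wt\sigma$ be another holomorphic graph through the same point, and put $d_j=\pa_j(\wt\sigma-\sigma)(z_0)$. For any $C^2$ function $H$ we have, at $z_0$,
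\[
\tfrac14\Delta[H(\cdot,\wt\sigma)]=\tfrac14\Delta[H(\cdot,\sigma)]+2\Re\sum_jd_j\,\bar\pa_j[H_u(\cdot,\sigma)]+H_{u\bar u}|d|^2 .
\]
Take $H=H_-$. By \eqref{phis} and \eqref{along}, the first term is at least $c\eps|\alpha_0|^{p_1}$. The derivative $\alpha_u$ depends only on $z$, and the gradient of $\alpha$ along $\sigma$ at $z_0$ is $\alpha_0Y/2$. Hence $|\bar\pa[H_u(\cdot,\sigma)]|\le C\eps|\alpha_0|^{p_1-1}$. Finally, $H_{u\bar u}\ge1/2$ for small $\eps$. The right side is therefore at least
\[
c\eps|\alpha_0|^{p_1}-C\eps^2|\alpha_0|^{2p_1-2}.
\]
Since $p_1>2$ and $\alpha_0$ is bounded, this is nonnegative for small $\eps$.
\end{proof}

\subsection{The boundary norms}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $v=(v^1,v')$ and $u=v'/v^1\in\C^{r-1}$. Extend $Q$ to $\C^{r-1}$ by summing \eqref{Q} over the coordinates of $u$. Choose $K\ge1$ with $0\le Q\le K|u|^2/4$, and let $\delta>0$ be small. Using a cutoff in $\log|u|$, choose a smooth radial function $0\le\chi\le1$ such that
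\[
\chi=1\text{ near }0,\qquad\chi=0\text{ for }|u|\ge\delta,\qquad|u||\nabla\chi|+|u|^2|\nabla^2\chi|\le\delta .
\]
For $\zeta\in\pa D$, define
\[
f(\zeta,v)=|v^1|^2\Bigl(\chi(u)e^{Q(\zeta,u)}+(1-\chi(u))(1+K|u|^2)\Bigr).
\]
Where $|v'|\ge\delta|v^1|$, this equals $|v^1|^2+K|v'|^2$. So $f$ is smooth for $v\ne0$.

At $v=(1,u)$ with $|u|\le\delta$, the Hessian of $f$ is within $O(\delta)$ of the Hessian of the quadratic form
\[
\xi\longmapsto|\xi^1|^2+\chi(u)Q(\zeta,\xi')+(1-\chi(u))K|\xi'|^2 .
\]
The Hermitian part of this form is at least $|\xi|^2$. Its angle is at most $\theta_0$, because $|Q_{uu}|=|\sin y|\,Q_{u\bar u}$. The ratio in \eqref{angle} is invariant under complex scaling of $v$. So for small $\delta$, the function $f$ is a regular datum of angle at most $\theta$.

The datum is even in each of $v^3,\dots,v^r$. By convexity, setting these coordinates to zero does not increase $f$. By \eqref{F}, the restriction of $F$ to $\C^2$ is the solution for the restricted datum. We may therefore assume that $r=2$.

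Put $\phi(z,u)=\log F(z,(1,u))$. By Section \ref{uniq}, $\log F$ is both a subsolution and a supersolution. The same holds for $\phi$, since $\phi(z,\sigma^2/\sigma^1)=\log F(z,\sigma)-\log|\sigma^1|^2$. We compare $\phi$ with $H_\pm$ on $D\times\{|u|<2\delta\}$, assuming $K\delta^2<1$ and $\delta<1/2$.

On $\pa D\times\{|u|\le2\delta\}$ we have $e^Q\le1+K|u|^2$, so $\phi\ge Q=H_-$. Also $\phi=Q$ there for $u$ near $0$. Hence $\phi\le H_+$ on this part of the boundary if $N$ is large.

For the remaining part, note that $f\ge(1-K\delta^2)|v^1|^2+K|v'|^2$ everywhere. By \eqref{F} and Jensen's inequality, $F$ obeys the same bound. On $\overline D\times\{|u|=2\delta\}$ this gives
\[
e^\phi\ge1+3K\delta^2>e^{K\delta^2}\ge e^Q .
\]
So $H_-\le\phi\le H_+$ there as well, for $\eps$ small and $N$ large. Lemmas \ref{comp} and \ref{barrier} now yield
\begin{equation}\label{two}
\eps\varphi(z)|\alpha|^{p_1}\le\phi(z,u)-Q(z,u)\le C|u|^{p_0}\qquad(z\in D,\ |u|<2\delta).
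\end{equation}

Suppose that $F(z,\cdot)$ is $C^s$ near $(1,0)$ for some $z\in D$. Then $(\phi-Q)(z,\cdot)$ is $C^{s_1}$ near $0$. By \eqref{exps}, $\lfloor s_1\rfloor<p_0$. The upper bound in \eqref{two} therefore forces the Taylor polynomial of degree $\lfloor s_1\rfloor$ to vanish, and so $\phi-Q=O(|u|^{s_1})$. On the line $\beta=0$ we have $|\alpha|=|u|$. Since $\varphi(z)>0$ and $p_1<s_1$, this contradicts the lower bound in \eqref{two}.
\end{proof}

\section{Appendix: Two facts on H\"older spaces}

Both lemmas are classical; see \cite{Ni} for the first. Both use the following criterion. If $u=\sum_{i\ge0}u_i$ and $|\nabla^ku_i|\le C_k2^{-i(\gamma-k)}$ for all $k\geq 0$, where $\gamma>0$, then $u\in C^{\gamma'}$ for every $\gamma'<\gamma$.

\begin{lemma}\label{aniso}
Let $u\in C_z^{\nu-}\cap C_v^{s-}$, and suppose that $\kappa=1-k/\nu-l/s>0$. Then $\nabla_z^k\nabla_v^lu$ exists and belongs to $C_z^{\kappa\nu-}\cap C_v^{\kappa s-}$.
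\end{lemma}

\begin{proof}
After cutting off $u$ and slightly decreasing $\nu$ and $s$, we may assume global $C^\nu$ bounds in $z$ and $C^s$ bounds in $v$. Take Schwartz kernels whose Fourier transforms are compactly supported and equal to $1$ near $0$. Convolve $u$ with them at scale $2^{-i/\nu}$ in $z$ and scale $2^{-i/s}$ in $v$. The result differs from $u$ by $O(2^{-i})$. Taking successive differences, we write $u=\sum u_i$. Bernstein's inequality gives
\[
|\nabla_z^{k'}\nabla_v^{l'}u_i|\le C_{k',l'}\,2^{-i(1-k'/\nu-l'/s)}
\]
for all $k',l'$. Now sum, using the criterion above in each variable.
\end{proof}

\begin{lemma}\label{means}
Let $u$ be bounded and continuous on a ball, and let $0<\gamma<2$. Suppose that $|M_\rho u(z)-u(z)|\le C\rho^\gamma$ for all spheres in the ball. Then $u$ satisfies interior $C^{\gamma'}$ estimates for every $\gamma'<\gamma$.
\end{lemma}

\begin{proof}
For a radial mollifier $\chi_\rho$, the hypothesis gives $|u*\chi_\rho-u|\le C\rho^\gamma$. Write $u$ as a dyadic telescoping sum of the functions $u*\chi_\rho*\chi_\rho$. The general term is
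\[
(u*\chi_{\rho/2}-u*\chi_\rho)*(\chi_{\rho/2}+\chi_\rho),
\]
and its derivatives of order $k$ are $O(\rho^{\gamma-k})$.
\end{proof}

\end{document}
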